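\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\FIK}{\mathbf{FIK}}
\newcommand{\IK}{\mathbf{IK}}
\newcommand{\LIK}{\mathbf{LIK}}
\newcommand{\CK}{\mathbf{CK}}
\newcommand{\WK}{\mathbf{WK}}
\newcommand{\s}[1]{\mathsf{#1}}
\newcommand{\tp}{\mathsf{tp}}
\newcommand{\tow}{\mathsf{tow}}
\newcommand{\no}[2]{\mathsf{no}^{#1}_{#2}}

\title{The Exact Complexity of the Intuitionistic Modal Logics\\ FIK and IK}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The intuitionistic modal logic $\FIK$ lies between the constructive modal logics and the logic $\IK$ of Fischer Servi and Simpson. Gao and Olivetti recently stated an \textsc{Expspace} upper bound for it and left the lower bound open. We prove that $\FIK$ is \textsc{coNExptime}-complete. Every non-valid formula of size $n$ has a countermodel with $2^{O(n\log n)}$ worlds, and hardness holds as soon as $\Diamond$ distributes over disjunction. For every fixed modal degree the problem is \textsc{Pspace}-complete. The proofs do not use the shallow calculus of Gao and Olivetti, which we show to be incomplete. We also prove that $\IK$ is \textsc{Tower}-complete. This confirms the conjecture that $\IK$ is not elementary and separates it from $\FIK$.
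\end{abstract}

\section{Introduction}

The classical modal logic K has several intuitionistic counterparts. At one end are the constructive systems $\CK$ \cite{BPR} and $\WK$ \cite{Wij}, in which $\Diamond$ need not distribute over disjunction. At the other end is $\IK$ \cite{FS,Sim}, whose modalities behave like the quantifiers of intuitionistic first-order logic. The logic $\FIK$ of Balbiani, Gao, Gencer and Olivetti \cite{FIK} lies strictly between them. It keeps the forcing conditions of $\IK$ but only one of its two frame conditions, forward confluence. Adding a different second condition gives the local logic $\LIK$ \cite{LIK}.

All these logics are decidable, but much less is known about their complexity. The constructive systems have ordinary sequent calculi and can be decided in polynomial space. For $\IK$, decidability and the finite model property go back to Simpson \cite{Sim} and Grefe \cite{Gre}, and it has been conjectured that no elementary decision procedure exists (see \cite{GO}). Decidability of $\FIK$ and $\LIK$ was proved by bi-nested calculi in \cite{FIK,LIK} and by selective filtration in \cite{BG}. The closest work to ours is that of Gao and Olivetti \cite{GO}. They introduce a `shallow' calculus for $\FIK$, with one level of nesting, and derive from it that $\FIK$ is in \textsc{Expspace}. To our knowledge this is the best bound stated so far. They list the lower bounds for both $\FIK$ and $\IK$ as open.

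In this paper we settle both questions. Our main result is that \emph{$\FIK$ is \textsc{coNExptime}-complete} (Theorem~\ref{thm:main}). The same holds for $\LIK$, and the lower bound covers every logic between $\CK$ with the distribution axiom and $\IK$. For formulas of any fixed modal degree, $\FIK$ is \textsc{Pspace}-complete. We then show that \emph{$\IK$ is \textsc{Tower}-complete} (Theorem~\ref{thm:ik}). We cannot build on the shallow calculus, because it fails to derive a simple valid formula (Proposition~\ref{prop:shallow}). The \textsc{Expspace} bound of \cite{GO} is nevertheless true, as it follows from ours.

Our upper bound is a selective filtration, as in \cite{BG}, organised so that a whole modal tree is selected at each step and only linearly many steps occur on a branch. The lower bound for $\FIK$ stores exponentially many bits in a binary tree, as Marx \cite{Marx} does for products of classical modal logics. The lower bound for $\IK$ represents large numbers by nested trees. This idea descends from Stockmeyer \cite{Sto} and was used for product logics by G\"oller, Jung and Lohrey \cite{GJL}. The additional obstacle here is that a true atom can never become false. Schubert, Urzyczyn and Walukiewicz-Chrz\k{a}szcz \cite{SUW} face the same obstacle for a restricted form of intuitionistic quantification, and our use of a false atom as a pointer is in the spirit of Kontchakov, Kurucz and Zakharyaschev \cite{KKZ}.

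\section{Syntax and semantics}

Formulas are built from atoms and $\bot$ by $\wedge,\vee,\supset,\Box,\Diamond$, and $\neg A$ stands for $A\supset\bot$. The size $|A|$ is the number of symbols of $A$. Its modal degree $\s{md}(A)$ is the maximal nesting of modalities.

\begin{definition}[Models and forcing]
A \emph{model} is a tuple $(W,\le,R,V)$, where $\le$ is a preorder on $W$, $R\subseteq W\times W$, each $V(p)$ is upward closed, and forward confluence holds:
\begin{center}
$(\s{fc})$\quad if $x\le x'$ and $xRy$, then $x'Ry'$ for some $y'\ge y$.
\end{center}
Atoms, $\bot$, $\wedge$ and $\vee$ are evaluated as usual, and
\begin{center}
\begin{tabular}{lcl}
$x\Vdash B\supset C$ & iff & every $x'\ge x$ that forces $B$ forces $C$;\\
$x\Vdash\Box B$ & iff & $y\Vdash B$ whenever $x\le x'$ and $x'Ry$;\\
$x\Vdash\Diamond B$ & iff & $y\Vdash B$ for some $y$ with $xRy$.
\end{tabular}
\end{center}
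\end{definition}

Forcing is hereditary: if $x\Vdash A$ and $x\le x'$, then $x'\Vdash A$. By a \emph{successor} of a world we mean an $R$-successor. We also consider backward and downward confluence:
\begin{center}
\begin{tabular}{ll}
$(\s{bc})$ & if $xRy$ and $y\le y'$, then $x'Ry'$ for some $x'\ge x$;\\
$(\s{dc})$ & if $x\le x'$ and $x'Ry'$, then $xRy$ for some $y\le y'$.
\end{tabular}
\end{center}
The logics $\FIK$, $\IK$ and $\LIK$ consist of the formulas valid in all models, in all models with $(\s{bc})$, and in all models with $(\s{dc})$, respectively.

The logic $\CK$ extends intuitionistic propositional logic by necessitation and the schemes $\Box(B\supset C)\supset(\Box B\supset\Box C)$ and $\Box(B\supset C)\supset(\Diamond B\supset\Diamond C)$. We write $\CK\oplus\s{k3}$ for its extension by $\Diamond(B\vee C)\supset\Diamond B\vee\Diamond C$. Clearly $\CK\oplus\s{k3}\subseteq\FIK\subseteq\IK\cap\LIK$.

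\begin{definition}[Expanding models]
An \emph{expanding model} consists of a preordered set of \emph{states} and, for each state $w$, a classical Kripke model $(D_w,R_w,V_w)$ whose elements are called \emph{nodes}. All three components grow along the preorder $\preceq$. We regard it as a model whose worlds are the pairs $(w,u)$ with $u\in D_w$, where $(w,u)\le(w',u)$ if $w\preceq w'$, and $(w,u)R(w,v)$ if $uR_wv$.
\end{definition}

Such a model satisfies $(\s{fc})$ and $(\s{bc})$. In it, $(w,u)\Vdash\Box^kB$ iff $(w',v)\Vdash B$ for all $w'\succeq w$ and all $v$ at the end of an $R_{w'}$-path of length $k$ from $u$. We use the following completeness theorem.

\begin{theorem}[{\cite[Chapters 3 and 5]{Sim}}]\label{thm:sim}
A formula belongs to $\IK$ iff it is valid in all expanding models.
\end{theorem}

Let $\tow(0)=1$ and $\tow(k+1)=2^{\tow(k)}$. The class \textsc{Tower} consists of the problems decidable in time $\tow(e(n))$ for some elementary function $e$. Hardness for it refers to elementary reductions, and no \textsc{Tower}-hard problem is elementary \cite{Sch}. All other hardness statements refer to polynomial-time reductions.

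We end this section by explaining why one level of nesting is not enough. Shallow sequents \cite{GO} contain input formulas $B^\bullet$, one output formula $C^\circ$, and blocks $[\cdots]$ of formulas. The sequent $\Phi,[\Psi],C^\circ$ means $\bigwedge\Phi\wedge\Diamond\bigwedge\Psi\supset C$. Read upwards, the rule $(\Diamond^\bullet_1)$ turns $\Diamond B^\bullet$ into a block $[B^\bullet]$. The rule $(\Diamond^\bullet_2)$ does the same for a formula inside a block, but it discards everything outside that block, and supplies the output $\bot^\circ$ if the block has none.

\begin{proposition}\label{prop:shallow}
The formula $\Diamond\Diamond(p\vee q)\supset\Diamond\Diamond p\vee\Diamond\Diamond q$ belongs to $\FIK$, but it is not derivable in the calculus $\s{SC}_{\FIK}$ of \cite{GO}.
\end{proposition}

\begin{proof}
Validity is immediate from the clause for $\Diamond$. The calculus is sound \cite[Section~3]{GO}, so a proof contains only valid sequents. Let $G=\Diamond\Diamond p\vee\Diamond\Diamond q$. The last rule of a proof must have the premise $\Diamond\Diamond(p\vee q)^\bullet,G^\circ$. Choosing a disjunct of $G$ gives an invalid sequent. The only other applicable rule is $(\Diamond_1^\bullet)$, with premise $[\Diamond(p\vee q)^\bullet],G^\circ$. Again no disjunct of $G$ can be chosen. The only other rule is $(\Diamond^\bullet_2)$, whose premise $[(p\vee q)^\bullet],\bot^\circ$ is invalid.
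\end{proof}

The variant used for proof search in \cite{GO} retains the principal input formulas, and it fails on this formula for the same reason.

\section{Small countermodels for FIK}\label{sec:upper}

In this section we prove the upper bounds. We work with nested structures of full depth. When we move along $\le$ from some node, we keep the whole tree below that node and forget only its ancestors.

Fix a formula $A$, and let $n=|A|$ and $d=\s{md}(A)$. For $0\le k\le d$, let $\Sigma_k$ be the set of formulas with an occurrence in $A$ under exactly $k$ modalities. These sets are nonempty and $\sum_k|\Sigma_k|\le n$, so $d<n$. The \emph{$k$-type} of a world $x$ is $\tp_k(x)=\{B\in\Sigma_k: x\Vdash B\}$.

\begin{definition}[Trees]
A \emph{$k$-tree} $T$ consists of its level $k$, a label $\lambda(T)\subseteq\Sigma_k$, and a finite list of $(k+1)$-trees, its \emph{children}. The list is empty if $k=d$. The \emph{width} of $T$ is the largest number of children of a subtree, where $T$ counts as a subtree of itself. The \emph{empty} $k$-tree has empty label and no children. For trees of the same level, $T\sqsubseteq T'$ means that $\lambda(T)\subseteq\lambda(T')$ and each child of $T$ is $\sqsubseteq$ some child of $T'$.

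A tree is \emph{saturated} if every subtree $S$, of level $j$ say, satisfies the following for the formulas of $\Sigma_j$:
\begin{itemize}
\item[(S1)] $\bot\notin\lambda(S)$; a conjunction is in $\lambda(S)$ iff both conjuncts are; a disjunction is in $\lambda(S)$ iff some disjunct is;
\item[(S2)] if $B\supset C$ and $B$ are in $\lambda(S)$, then so is $C$;
\item[(S3)] if $\Box B\in\lambda(S)$, then $B$ is in the label of every child of $S$;
\item[(S4)] $\Diamond B\in\lambda(S)$ iff $B$ is in the label of some child of $S$.
\end{itemize}
\end{definition}

A world \emph{locally refutes} $B\supset C$ if it forces $B$ but not $C$. It locally refutes $\Box B$ if some successor does not force $B$. Thus an implication or $\Box$-formula fails at $x$ iff some $x'\ge x$ locally refutes it. We use the same term for trees, with labels in place of forcing and children in place of successors.

\begin{definition}[Defects and certificates]
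A \emph{defect} of a $k$-tree $S$ is an implication or $\Box$-formula $D\in\Sigma_k\setminus\lambda(S)$ that $S$ does not locally refute. A \emph{repair} of $D$ is a tree $S'\sqsupseteq S$ that locally refutes $D$.

A \emph{certificate} for $A$ is a finite derivation whose vertices carry saturated trees. The premises of a vertex carrying $S$ are the children of $S$ and one repair for each defect of $S$. The conclusion of the derivation is a $0$-tree whose label does not contain $A$.
\end{definition}

\begin{lemma}\label{lem:truth}
If $A$ has a certificate with $N$ vertices, then it has a countermodel with at most $N$ worlds.
\end{lemma}

\begin{proof}
Take as worlds the trees carried by the vertices. Let $\le$ be $\sqsubseteq$, let $R$ relate each tree to its children, and put $S\in V(p)$ iff $p\in\lambda(S)$. The relation $\sqsubseteq$ is a preorder, and it satisfies $(\s{fc})$ by definition.

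We show by induction on $D$ that $S\Vdash D$ iff $D\in\lambda(S)$, for every $k$-tree $S$ of the model with $D\in\Sigma_k$. The cases of atoms, $\bot,\wedge,\vee,\Diamond$ follow from the definition of $V$, (S1) and (S4). Let $D$ be an implication or a $\Box$-formula. If $D\in\lambda(S)$, then $D\in\lambda(S')$ for all $S'\sqsupseteq S$, and (S2) or (S3) gives $S\Vdash D$. If $D\notin\lambda(S)$, then $S$ or a repair locally refutes $D$, so $S\nVdash D$. In particular the conclusion does not force $A$.
\end{proof}

For the converse, fix a model in which $A$ fails.

\begin{definition}[Realizable and stable trees]
A world $x$ \emph{dominates} a $k$-tree $T$ if $\lambda(T)\subseteq\tp_k(x)$ and every child of $T$ is dominated by a successor of $x$. It \emph{realizes} $T$ if moreover $\lambda(T)=\tp_k(x)$. A tree is \emph{realizable} if it is saturated and each of its subtrees is realized by some world. A realizable $k$-tree $S$ is \emph{stable} if it is realized by a world $x$ such that every $x'\ge x$ that locally refutes a defect of $S$ has $\tp_k(x')\supsetneq\lambda(S)$.
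\end{definition}

By heredity and $(\s{fc})$, if $x$ dominates $T$, then so does every $x'\ge x$.

\begin{lemma}\label{lem:lift}
Let $x$ dominate a $k$-tree $T$ of width at most $\omega$. Then $x$ realizes a realizable tree $T'\sqsupseteq T$ of width at most $\omega+n$.
\end{lemma}

\begin{proof}
We use downward induction on $k$. For each child of $T$, choose a successor of $x$ that dominates it. For each $\Diamond B\in\tp_k(x)$, choose a successor that forces $B$, and pair it with the empty $(k+1)$-tree. There are at most $\omega+n$ such pairs, and none if $k=d$. Apply the induction hypothesis to each pair. Let $T'$ have the label $\tp_k(x)$ and the resulting trees as children. Every child is realized by a successor of $x$, and every $\Diamond B\in\tp_k(x)$ has a witness among the children. Hence $T'$ is saturated and realized by $x$. Also $T\sqsubseteq T'$.
\end{proof}

\begin{lemma}\label{lem:stable}
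Let $x$ dominate a $k$-tree $T$ of width at most $\omega$. Then there is a stable $S\sqsupseteq T$ of width at most $\omega+2n$ such that $\lambda(S)=\tp_k(x)$ and $S$ locally refutes every formula of $\Sigma_k$ that $x$ locally refutes.
\end{lemma}

\begin{proof}
We maintain a realizable tree $S$ and a world $z$ realizing it. We start with the tree given by Lemma~\ref{lem:lift} and $z=x$.

Suppose that some $z'\ge z$ with $\tp_k(z')=\lambda(S)$ locally refutes a defect $D$ of $S$. Local refutation of an implication depends only on the type, so $D=\Box B$. Choose a successor $y$ of $z'$ with $y\nVdash B$. Lemma~\ref{lem:lift}, applied to the empty tree, gives a realizable $(k+1)$-tree of width at most $n$ that is realized by $y$. Add it to the children of $S$, keeping all the old children, and replace $z$ by $z'$.

The world $z'$ realizes the old tree, hence also the new one. Conditions (S3) and (S4) still hold, since $\lambda(S)=\tp_k(z')$ and $z'Ry$. The formula $D$ is now locally refuted, and no new defect of $S$ has appeared. So the process stops after at most $n$ steps, and then $S$ is stable. To obtain the last property in the statement, choose $z'=x$ for as long as this is possible.
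\end{proof}

\begin{proposition}\label{prop:cert}
If $A\notin\FIK$, then $A$ has a certificate in which every branch has at most $3n$ vertices and every tree has width at most $5n^2$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:lift} to the empty $0$-tree and a world where $A$ fails. This gives the conclusion, of width at most $n$. We build the derivation upwards, using only realizable trees.

The children of a realizable $k$-tree $S$ are realizable and no wider than $S$. To find the repairs, let $x$ realize $S$. If $S$ is stable, take $x$ as in the definition of stability. A defect $D$ fails at $x$, so some $x'\ge x$ locally refutes it. As $x'$ dominates $S$, Lemma~\ref{lem:stable} gives a stable repair $S'$ with label $\tp_k(x')$. The width increases by at most $2n$. If $S$ is stable, then $\lambda(S)\subsetneq\lambda(S')$.

Along a branch the level never decreases. The trees of level $k$ on it form a sequence $S_0,S_1,\dots,S_r$ in which $S_1,\dots,S_r$ are stable repairs. Hence $\lambda(S_1)\subsetneq\dots\subsetneq\lambda(S_r)$ and $r\le|\Sigma_k|+1$. So a branch contains at most $n+d+1\le2n$ repairs and at most $3n$ vertices. All widths are at most $n+2n\cdot2n\le5n^2$.
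\end{proof}

\begin{theorem}\label{thm:upper}
Every $A\notin\FIK$ of size $n$ has a countermodel with at most $(6n^2)^{3n}$ worlds. Hence $\FIK$ is in \textsc{coNExptime}. For every fixed $d$, its restriction to formulas of modal degree at most $d$ is \textsc{Pspace}-complete.
\end{theorem}

\begin{proof}
In the certificate of Proposition~\ref{prop:cert}, each vertex has at most $5n^2+n\le6n^2$ premises. Lemma~\ref{lem:truth} therefore gives the bound on the model. To recognise non-validity, guess a structure of that size, check that it is a model, and evaluate $A$. The checks take time polynomial in the size of the structure and in $n$.

For fixed $d$, trees of width at most $5n^2$ have polynomial size. Saturation, defects and $\sqsubseteq$ can be computed in polynomial time. An alternating machine guesses the conclusion of a certificate. It then repeatedly chooses a child or a defect universally, and in the second case guesses a saturated repair of width at most $5n^2$. It accepts at a tree with no children and no defects, and rejects if the branch exceeds $3n$ vertices. This takes alternating polynomial time, which equals \textsc{Pspace} \cite{CKS}. Hardness holds for $d=0$, since intuitionistic propositional logic is \textsc{Pspace}-hard \cite{Sta}.
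\end{proof}

For $\LIK$ the witnesses must also be propagated downwards, so we select trees along $\le$ instead of along $R$.

\begin{proposition}\label{prop:lik}
$\LIK$ is in \textsc{coNExptime}.
\end{proposition}

\begin{proof}
Let $A$ fail at $x$ in a model with $(\s{dc})$. In such a model every world at which $\Box B$ fails refutes it locally. A \emph{$k$-chart} is a finite tree order $P$, with least element its root, together with a monotone map $f:P\to W$.

We \emph{close} a $k$-chart as follows. Consider a point $p$ and an implication of $\Sigma_k$ that fails at $f(p)$ but is not locally refuted there. For each such pair, add a point immediately above $p$, and map it to a world above $f(p)$ that locally refutes the implication. Repeat this for the new points. Types increase strictly at each step, so closing multiplies the size by at most $(n+1)^n$.

Start with the closure of the one-point $0$-chart mapped to $x$. Given a closed $k$-chart $(P,f)$, consider each $p\in P$ and each $\Diamond B\in\Sigma_k$ true at $f(p)$ or $\Box B\in\Sigma_k$ false at $f(p)$. Choose a successor $y$ of $f(p)$ witnessing this. Apply $(\s{dc})$ along the path from $p$ down to the root, and then $(\s{fc})$ upwards along the other edges. This gives a monotone $g:P\to W$ with $g(p)=y$ and $f(q)Rg(q)$ for all $q$. Add the closure of $(P,g)$ as a new $(k+1)$-chart, with an $R$-edge from each $q\in P$ to its copy.

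The disjoint union of all the charts satisfies $(\s{fc})$ and $(\s{dc})$. Give each point the atoms of its image. The chart maps preserve $\le$ and $R$, and all required witnesses are present. So, by induction on formulas, a point of a $k$-chart forces the same formulas of $\Sigma_k$ as its image. Each chart has at most $K=(n+1)^{n^2}$ points, and there are at most $(nK+1)^d$ charts. Thus $A$ has a countermodel of size $2^{O(n^3\log n)}$, which can be guessed and checked.
\end{proof}

\section{A matching lower bound}

We reduce from dependency quantified Boolean formulas. An instance $\Phi$ consists of a CNF $\varphi(x_1,\dots,x_m,y_1,\dots,y_l)$ with $m,l\ge1$, and sets $S_1,\dots,S_l\subseteq\{1,\dots,m\}$. It is \emph{true} if there are functions $f_j:\{0,1\}^m\to\{0,1\}$ such that $f_j$ depends only on the coordinates in $S_j$ and $(\beta,f_1(\beta),\dots,f_l(\beta))$ satisfies $\varphi$ for every $\beta$. Deciding truth is \textsc{NExptime}-complete \cite{PRA}.

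The reduction stores a table of the $f_j$ at the leaves of a binary $R$-tree, and enumerates the assignments $\beta$ along $\le$. Forward confluence makes the same table visible from every $\beta$.

We use atoms $p_i^a,u_i^a,q_j^a,v_j^a$ and $g_0,\dots,g_m$, where $1\le i\le m$, $1\le j\le l$ and $a\in\{0,1\}$. Let $\Gamma_\Phi$ consist of all the following formulas:
\begin{itemize}
\item[(H1)] $\Box^{i-1}\Diamond\Box^{m-i}p_i^a$;
\item[(H2)] $\Box^m(q_j^0\vee q_j^1)$;
\item[(H3)] $(\Box^mu_i^a\supset g_i)\supset g_{i-1}$;
\item[(H4)] $\neg\neg\bigwedge_j(\Box^mv_j^0\vee\Box^mv_j^1)$;
\item[(H5)] for each clause of $\varphi$, the negation of the conjunction of the formulas $\Box^mu_i^a$ and $\Box^mv_j^a$ such that $x_i=a$, respectively $y_j=a$, falsifies a literal of the clause;
\item[(H6)] $\Box^m\neg\bigl(q_j^a\wedge v_j^{1-a}\wedge\bigwedge_{i\in S_j}((p_i^0\wedge u_i^0)\vee(p_i^1\wedge u_i^1))\bigr)$;
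\item[(H7)] $\neg\Diamond^m\bot$.
\end{itemize}
The formula $A_\Phi=\bigwedge\Gamma_\Phi\supset g_0$ is computable in polynomial time.

\begin{lemma}\label{lem:dq1}
If $\Phi$ is true, then $A_\Phi$ fails in a model satisfying $(\s{bc})$ and $(\s{dc})$.
\end{lemma}

\begin{proof}
Let the functions $f_j$ witness that $\Phi$ is true. The worlds are the pairs $(\beta,\alpha)$ of binary words of length at most $m$. Put $(\beta,\alpha)\le(\beta',\alpha)$ if $\beta$ is a prefix of $\beta'$, and let the successors of $(\beta,\alpha)$ be $(\beta,\alpha0)$ and $(\beta,\alpha1)$ when $|\alpha|<m$. All three confluence conditions hold. The atoms are true at $(\beta,\alpha)$ under the following conditions:
\[
\begin{array}{lll}
p_i^a:\ |\alpha|\ge i,\ \alpha_i=a; & q_j^a:\ |\alpha|=m,\ f_j(\alpha)=a; &\\
u_i^a:\ |\beta|\ge i,\ \beta_i=a; & v_j^a:\ |\beta|=m,\ f_j(\beta)=a; & g_i:\ |\beta|>i.
\end{array}
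\]
The world $(\varepsilon,\varepsilon)$ does not force $g_0$, and it clearly forces (H1), (H2) and (H7). For (H3), if $g_{i-1}$ fails at $(\beta,\varepsilon)$, extend $\beta$ to a word of length $i$ ending in $a$. There $\Box^mu_i^a$ holds and $g_i$ fails. Formulas (H4) and (H5) hold because every $\beta$ has an extension of length $m$, and there the atoms $u_i^a,v_j^a$ describe an assignment satisfying $\varphi$. Finally, (H6) holds because $f_j(\alpha)=f_j(\beta)$ whenever $\alpha$ and $\beta$ agree on $S_j$.
\end{proof}

\begin{lemma}\label{lem:dq2}
If $A_\Phi\notin\CK\oplus\s{k3}$, then $\Phi$ is true.
\end{lemma}

\begin{proof}
A \emph{prime theory} is a set of formulas that contains $\CK\oplus\s{k3}$, is closed under modus ponens, omits $\bot$, and contains a disjunct of each of its disjunctions. By the usual Lindenbaum argument, if $B\supset C$ is missing from the logic or from a prime theory, then some prime extension contains $B$ and omits $C$. In $\CK\oplus\s{k3}$ the operators $\Box^k$ and $\Diamond^k$ are monotone, $\Box^k$ commutes with $\wedge$, $\Diamond^k$ commutes with $\vee$, and
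\begin{equation}\label{eq:boxdia}
\Box^kB\wedge\Diamond^kC\supset\Diamond^k(B\wedge C)
\end{equation}
is derivable.

Take a prime theory $X\supseteq\Gamma_\Phi$ with $g_0\notin X$. Let $\alpha\in\{0,1\}^m$. By (H1), \eqref{eq:boxdia} and induction on $i$, the theory $X$ contains $\Diamond^i\Box^{m-i}(p_1^{\alpha_1}\wedge\dots\wedge p_i^{\alpha_i})$. Take $i=m$. By (H2), \eqref{eq:boxdia}, distribution and primeness, there are bits $f_j(\alpha)$ with
\begin{equation}\label{eq:leaf}
\textstyle\Diamond^m\bigl(\bigwedge_ip_i^{\alpha_i}\wedge\bigwedge_jq_j^{f_j(\alpha)}\bigr)\in X.
\end{equation}

Now let $\beta\in\{0,1\}^m$. Using (H3) for $i=1,\dots,m$ and then (H4), we obtain a prime theory $X_\beta\supseteq X$ and bits $h_j(\beta)$ such that $X_\beta$ contains all $\Box^mu_i^{\beta_i}$ and all $\Box^mv_j^{h_j(\beta)}$. By (H5), the assignment $(\beta,h_1(\beta),\dots,h_l(\beta))$ satisfies $\varphi$.

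Suppose that $\alpha$ and $\beta$ agree on $S_j$ but $f_j(\alpha)\ne h_j(\beta)$. Then \eqref{eq:leaf}, (H6) and \eqref{eq:boxdia} give $\Diamond^m\bot\in X_\beta$, contradicting (H7). So $h_j(\beta)=f_j(\alpha)$ for every $\alpha$ that agrees with $\beta$ on $S_j$. Hence $h_j$ depends only on the coordinates in $S_j$, and $\Phi$ is true.
\end{proof}

\begin{theorem}\label{thm:main}
The decision problems of $\FIK$ and $\LIK$ are \textsc{coNExptime}-complete. Moreover, every set of formulas $L$ that contains $\CK\oplus\s{k3}$ and is contained in $\IK$ or in $\LIK$ is \textsc{coNExptime}-hard.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:dq1} and~\ref{lem:dq2}, $A_\Phi\in L$ iff $\Phi$ is false. The upper bounds are Theorem~\ref{thm:upper} and Proposition~\ref{prop:lik}.
\end{proof}

\section{The case of IK}

Under backward confluence, a move along $\le$ at one node carries its ancestors along. They can then no longer be forgotten, as they were in Section~\ref{sec:upper}. In this section we show that this makes the logic non-elementary.

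We start with the upper bound. The finite model property is known \cite{Gre}, and we include a short proof only to have an explicit estimate. A similar tower bound is known for products of modal logics \cite{GS}.

\begin{proposition}\label{prop:ikupper}
$\IK$ is in \textsc{Tower}.
\end{proposition}

\begin{proof}
Let $A$ fail in a model with $(\s{bc})$, and keep the notation of Section~\ref{sec:upper}. Put $\theta_d(x)=(\tp_d(x),\varnothing)$ and, for $k<d$, $\theta_k(x)=(\tp_k(x),\{\theta_{k+1}(y):xRy\})$. The \emph{trace} of an $R$-path $x_0,\dots,x_k$ with $k\le d$ is $(\theta_0(x_0),\dots,\theta_k(x_k))$, and its label is $\tp_k(x_k)$. There are at most $\tow(O(n))$ traces.

Take the traces as worlds, with the valuation given by the labels. Let $R$ relate a trace to the traces that extend it by one entry. By the definition of $\theta_k$, for $k<d$ the successors of the trace of a path are exactly the traces of the one-step extensions of that same path. Link the traces of $x_0,\dots,x_k$ and $x_0',\dots,x_k'$ whenever $x_i\le x_i'$ for all $i$, and let $\le$ be the transitive closure of the links. The links satisfy $(\s{fc})$, by the description of successors and $(\s{fc})$ in the original model. They satisfy $(\s{bc})$, by deleting last entries. Both properties pass to the transitive closure, and labels grow along $\le$.

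By induction on $D$, the trace of $x_0,\dots,x_k$ forces $D\in\Sigma_k$ iff $x_k\Vdash D$. The only case that does not follow directly from the above is that of an implication or $\Box$-formula failing at $x_k$. Choose $x_k'\ge x_k$ that locally refutes it. By repeated use of $(\s{bc})$, $x_k'$ ends a path lying pointwise above $x_0,\dots,x_k$. The trace of that path locally refutes $D$. So $A$ has a countermodel of size $\tow(O(n))$, and exhaustive search decides $\IK$.
\end{proof}

For the lower bound, let $N_k=\{0,\dots,\tow(k)-1\}$. A number $i\in N_{k+1}$ has binary digits $i[p]$ for $p\in N_k$, with $i[0]$ the least significant. For $i,i'\in N_{k+1}$, let $i\otimes i'$ be the word of the pairs $(i[p],i'[p])$ in increasing order of $p$. For the single element of $N_0$, let $0\otimes0$ be the empty word.

\begin{lemma}\label{lem:reach}
The following problem is \textsc{Tower}-hard. Given $m\ge1$ in unary and a deterministic finite automaton $\mathcal B$ over $\{0,1\}^2$, decide whether $\max N_m$ is reachable from $0$ in the graph on $N_m$ that has an edge from $i$ to $i'$ when $\mathcal B$ accepts $i\otimes i'$.
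\end{lemma}

\begin{proof}
Fix a deterministic one-tape machine running in time $\tow(e(n))$ with $e$ elementary. Encode each cell of a configuration by a block of $b$ bits, where $b$ is a power of two and the constant blocks are not used. Given an input, choose an elementary $m$ such that $\tow(m-1)/b$ exceeds the space needed. Numbers in $N_m$ can then encode configurations. An automaton of size polynomial in the input recognises the following three kinds of pairs: the all-zero word and the initial configuration; a configuration and its successor; an accepting configuration and the all-one word. The input is accepted iff $\max N_m$ is reachable from $0$.
\end{proof}

Fix an instance $(m,\mathcal B)$. We use five binary relations $\rho$ on each $N_k$:
\[
\s{eq}: i=i',\qquad \s{suc}: i'=i+1,\qquad \s{min}: i=0,\qquad \s{max}: i=\max N_k,\qquad \s{edge}: \mathcal B\text{ accepts }i\otimes i'.
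\]
Each is recognised by an automaton reading $i\otimes i'$ that does not depend on $k$. Their product is a deterministic automaton $(Q,q_0,\delta)$ of size $O(|\mathcal B|)$, with sets $F_\rho\subseteq Q$ such that $\rho(i,i')$ holds iff the run on $i\otimes i'$ ends in $F_\rho$. A \emph{transition} is a triple $\xi=(q,a,a')\in Q\times\{0,1\}^2$. Its source is $q$ and its target is $\delta(q,(a,a'))$.

The intended models are growing trees with the root at level $m+1$ and the leaves at level $0$ or above. A node of level $k+1\le m$ represents a number by having, for each position $p\in N_k$, a child that represents $p$ and carries a digit $\s d_0$ or $\s d_1$. We must be able to write every sequence of digits without ever writing two different digits at one position. To this end a node first acquires children, while the atom $\s c$ is false. A pointer then sweeps through the positions in increasing order. The atom $\s b$ says that the pointer has reached a child, and $\s g$ says that it has gone beyond it.

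Numbers are compared in separate branches of $\preceq$, where an atom $\s t$ holds. There two nodes of each level are marked $\s l$ and $\s r$, from level $m$ downwards. The atoms $\s s_{2m+2},\dots,\s s_0$ count down the stages of this marking. The atom $\no\rho k$ asserts that $\rho$ fails for the marked pair of level $k$, and the atoms $\s e_\xi$ record a run of the automaton. We also use atoms $\s h$, $\s{in}$ and $\s{out}$.

\begin{definition}[The reduction]
Put $\s t=\s s_{2m+2}$ and $\s s_{-1}=\bot$. Let $\mu_j$ be $\s l$ for odd $j$ and $\s r$ for even $j$. Write $\langle k\rangle B$ for $\Diamond^{m+1-k}B$, and $P_k(B,C)$ for $\langle k\rangle(\s l\wedge B)\wedge\langle k\rangle(\s r\wedge C)$. To impose $B$ \emph{at level $k$} means to put $\Box^{m+1-k}B$ into the set $\Gamma$. We impose the following formulas, at level $m+1$ when no level is given.

\smallskip\noindent\emph{Stages.}
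\begin{itemize}
\item[(A1)] At levels $1,\dots,m+1$, for $0\le j\le2m+2$: \ $\s s_j\supset\Box\s s_j$ \ and \ $\Diamond\s s_j\supset\s s_j$.
\item[(A2)] At level $\lfloor j/2\rfloor$, for $0\le j\le2m+1$: \ $\bigl(\s s_{j+1}\wedge((\mu_j\wedge\s s_j)\supset\s s_{j-1})\bigr)\supset\s s_j$.
\item[(A3)] $(\s t\supset\s s_{2m+1})\supset\s c$.
\end{itemize}
\emph{Generation.}
\begin{itemize}
\item[(B1)] At levels $1,\dots,m+1$: \ $\Box\s c\supset\s c$.
\item[(B2)] At levels $1,\dots,m+1$: \ $\Diamond\s b\supset\s c$ \ and \ $\s c\supset(\Box\s c\wedge\Box\Box\s g)$. At all levels: \ $\s t\supset(\s c\wedge\s g)$.
\item[(B3)] At levels $0,\dots,m-1$, for $a\in\{0,1\}$: \ $(\s d_a\supset\s g)\supset(\s b\vee\s t)$.
\item[(B4)] At levels $0,\dots,m-1$: \ $((\s h\wedge\s t)\supset\s s_{2m+1})\supset\s g$.
\item[(B5)] For $0\le k<m$: \ $\langle k+1\rangle\bigl(\Diamond(\s h\wedge\s l)\wedge\Diamond(\s b\wedge\s r)\bigr)\supset\no{\s{suc}}k$.
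\end{itemize}
\emph{Comparison}, for $0\le k<m$, all transitions $\xi,\xi'$ and all $\rho$.
\begin{itemize}
\item[(C1)] At level $k$: \ $\s s_{2k+2}\supset\bigvee_\xi\s e_\xi$.
\item[(C2)] At level $k+1$, where $\xi=(q,a,a')$: \ $\neg(\s l\wedge\Diamond(\s e_\xi\wedge\s d_{1-a}))$ \ and \ $\neg(\s r\wedge\Diamond(\s e_\xi\wedge\s d_{1-a'}))$.
\item[(C3)] \begin{tabular}[t]{@{}ll}
$P_k(\s e_\xi,\s e_{\xi'})\supset\no{\s{eq}}k$ & if $\xi\ne\xi'$;\\
$P_k(\s e_\xi,\s e_{\xi'})\supset\no{\s{suc}}k$ & if the target of $\xi$ is not the source of $\xi'$;\\
$P_k(\s e_\xi,\s e_{\xi'})\supset\no{\s{min}}k$ & if the source of $\xi$ is not $q_0$;\\
$(P_k(\s e_\xi,\s e_{\xi'})\wedge\no\rho{k+1})\supset\no{\s{max}}k$ & if the target of $\xi$ is in $F_\rho$.
\end{tabular}
\item[(C4)] $\neg\no\rho0$ \ if $q_0\in F_\rho$.
\end{itemize}
\emph{Reachability.}
\begin{itemize}
\item[(D1)] At level $m$: \ $\s t\supset(\s{in}\vee\s{out})$.
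\item[(D2)] $P_m(\s{out},\s{out})\supset\no{\s{min}}m$, \quad $P_m(\s{in},\s{out})\supset\no{\s{edge}}m$, \quad $P_m(\s{in},\s{in})\supset\no{\s{max}}m$.
\end{itemize}
Finally, $A_{m,\mathcal B}=\bigwedge\Gamma\supset\s c$. This formula is computable in polynomial time.
\end{definition}

We first analyse an arbitrary expanding model with $(w_0,o)\Vdash\bigwedge\Gamma$. All states considered lie above $w_0$. A node \emph{has level $k$} at $w$ if it ends an $R_w$-path of length $m+1-k$ from $o$. It then forces at $w$ all formulas imposed at level $k$. A node may have several levels, which does not affect the argument. We call $R_w$-successors \emph{children}.

By (A1), at each state the atom $\s s_j$ has the same value at all nodes that have a level. A state is \emph{at stage $j$} if $\s s_j$ is true and $\s s_{j-1}$ is false at these nodes. Every node of level $0$ \emph{represents} $0\in N_0$. A node of level $k+1\le m$ represents $i\in N_{k+1}$ if, for each $p\in N_k$, it has a child that represents $p\in N_k$ and forces $\s d_{i[p]}$. Levels and representation persist along $\preceq$.

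\begin{lemma}[Comparison]\label{lem:compare}
Let $k\le m$, and let $w$ be at some stage $j\ge2k+2$. Suppose that $u$ and $v$, not necessarily distinct, represent $i,i'\in N_k$ at $w$. Then there is $w'\succeq w$ at which $u$ forces $\s l$, $v$ forces $\s r$, and $o$ does not force $\no\rho k$ for any $\rho$ true of $(i,i')$.
\end{lemma}

\begin{proof}
By (A2), from stage $j+1$ we can pass to a later state at stage $j$ in which any prescribed node of level $\lfloor j/2\rfloor$ forces $\mu_j$. Use nodes on the path from $o$ to $u$ to reach stage $2k+2$, then use $u$, and then $v$. We obtain $w'$ at stage $2k$ where $u$ forces $\s l$ and $v$ forces $\s r$. We prove the remaining assertion by induction on $k$. For $k=0$ it follows from (C4).

Let $k>0$. For $p\in N_{k-1}$, let $u_p$ and $v_p$ be children of $u$ and $v$ that represent $p$ and force $\s d_{i[p]}$ and $\s d_{i'[p]}$ respectively. By (C1), at $w'$ they force some $\s e_{\xi_p}$ and $\s e_{\xi_p'}$. By (C2), the first digit of $\xi_p$ is $i[p]$ and the second digit of $\xi_p'$ is $i'[p]$.

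The induction hypothesis applies at $w'$ to any pair of these children, and we can use (C3) at the state that it provides. The pair $(u_p,v_p)$ gives $\xi_p=\xi_p'$. The pair $(u_p,u_{p+1})$ shows that the target of $\xi_p$ is the source of $\xi_{p+1}$. The pair $(u_0,v_0)$ shows that the source of $\xi_0$ is $q_0$. Hence $\xi_0,\xi_1,\dots$ is the run on $i\otimes i'$.

Suppose that $\rho(i,i')$ holds, and let $p=\max N_{k-1}$. The target of $\xi_p$ is in $F_\rho$. The pair $(u_p,v_p)$ gives a state above $w'$ where $o$ forces $P_{k-1}(\s e_{\xi_p},\s e_{\xi_p})$ but not $\no{\s{max}}{k-1}$. By (C3), $\no\rho k$ fails at $o$ in that state, hence also at $w'$.
\end{proof}

\begin{lemma}[Generation]\label{lem:generate}
Let $k\le m$ and $i\in N_k$. Suppose that $x$ has level $k+1$ at $w$ and $(w,x)\nVdash\s c$. Then there is $w'\succeq w$ at which $x$ has a child representing $i$ and still does not force $\s c$.
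\end{lemma}

\begin{proof}
We use induction on $k$. By (B1), at some later state $x$ has a child $y$ that does not force $\s c$. If $k=0$ we are done, since $x$ forces $\s c\supset\Box\s c$.

Let $k>0$. Repeated use of the induction hypothesis gives a state where $y$ has children $z_p$ representing all $p\in N_{k-1}$ and still does not force $\s c$. By (B2), $\s t$ is false there and $z_0$ does not force $\s b$.

Suppose that we have reached a state where $\s t$ is false and $z_p$ does not force $\s b$. By (B3), there is a later state $w_p$ where $z_p$ forces $\s d_{i[p]}$ but not $\s g$. By (B2), $\s t$ is false at $w_p$. If $p$ is not the last position, we claim that $(w_p,z_{p+1})\nVdash\s b$. Suppose otherwise. By (B4), there is a state above $w_p$ at stage $2m+2$ where $z_p$ forces $\s h$. Lemma~\ref{lem:compare}, applied to $z_p$ and $z_{p+1}$, gives a still later state where $y$ forces $\Diamond(\s h\wedge\s l)\wedge\Diamond(\s b\wedge\s r)$ and $o$ does not force $\no{\s{suc}}{k-1}$. This contradicts (B5).

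We can therefore continue from $w_p$ with the position $p+1$. For the last position $p$, the node $y$ represents $i$ at $w_p$. Since $z_p$ does not force $\s g$ there, (B2) gives $(w_p,x)\nVdash\s c$.
\end{proof}

\begin{proposition}\label{prop:ik1}
If $A_{m,\mathcal B}\notin\IK$, then $\max N_m$ is not reachable from $0$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:sim}, there is an expanding model with $(w_0,o)\Vdash\bigwedge\Gamma$ and $(w_0,o)\nVdash\s c$. By Lemma~\ref{lem:generate}, at some later state $o$ has children $u_i$ representing all $i\in N_m$ and does not force $\s c$. By (A3), we can pass to a state $w$ at stage $2m+2$. By (D1), every $u_i$ forces $\s{in}$ or $\s{out}$ at $w$.

Lemma~\ref{lem:compare} and (D2) give three facts about $w$. The node $u_0$ does not force $\s{out}$. If $u_i$ forces $\s{in}$ and $\s{edge}(i,i')$ holds, then $u_{i'}$ does not force $\s{out}$. The node $u_{\max N_m}$ does not force $\s{in}$. By the first two facts, $u_i$ forces $\s{in}$ for every reachable $i$. By the third, $\max N_m$ is not reachable.
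\end{proof}

\begin{proposition}\label{prop:ik2}
If $\max N_m$ is not reachable from $0$, then $A_{m,\mathcal B}\notin\IK$.
\end{proposition}

\begin{proof}
We construct an expanding model. The nodes of each state form a finite prefix-closed set of sequences of natural numbers of length at most $m+1$, and $R_w$ is the child relation. The root $o$ is the empty sequence, and a sequence of length $m+1-k$ has level $k$. There are two kinds of states.

A \emph{sketch} is such a tree with a number $\nu(u)\in N_k$ for each node $u$ of level $k\le m$, and a pointer $\pi(u)\in\mathbb N\cup\{-1,\infty\}$ for each node $u$. We require $\pi(o)=-1$ and
\begin{center}
$(\dagger)$\quad if $\pi(u)\ge0$, then $\pi(v)=\infty$ for every child $v$ of $u$.
\end{center}
The atom $\s c$ is true at $u$ iff $\pi(u)\ge0$. At a node $z$ with parent $y$, the atom $\s b$ is true iff $\nu(z)\le\pi(y)$, and $\s g$ is true iff $\nu(z)<\pi(y)$. The atom $\s d_a$ is true at $z$ iff $\s b$ is true at $z$ and $\nu(y)[\nu(z)]=a$. This makes sense because $\s b$ is false at the children of the root. Nothing else is true in a sketch.

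A \emph{test} is a sketch together with a number $\sigma\in\{0,\dots,2m+2\}$ and nodes $u_j$ of level $\lfloor j/2\rfloor$ for $\sigma\le j\le2m+1$. For $k\le m$ with $\sigma\le2k$, put $i_k=\nu(u_{2k+1})$ and $i_k'=\nu(u_{2k})$. Exactly the following atoms are true in a test:
\begin{itemize}
\item $\s b$ and $\s d_a$ as in the sketch, and $\s c$ and $\s g$ everywhere;
\item $\s h$ at each node $z$ with a parent $y$ such that $\nu(z)\ge\pi(y)$;
\item $\s s_j$ everywhere and $\mu_j$ at $u_j$, for $j\ge\sigma$;
\item $\s{in}$ at a node $u$ of level $m$ if $\nu(u)$ is reachable from $0$, and $\s{out}$ if it is not;
\item $\no\rho k$ at the root, if $\sigma\le2k$ and $\rho(i_k,i_k')$ is false;
\item $\s e_\xi$ at a node $z$ of level $k<m$, if $\sigma\le2k+2$ and $\xi$ is the transition at position $\nu(z)$ of the run on $i_{k+1}\otimes i_{k+1}'$.
\end{itemize}
Put $w\preceq w'$ if every node of $w$ is a node of $w'$ and every atom true at it in $w$ remains true in $w'$. The maps $\nu$ and $\pi$ need not be preserved. The sketch consisting of the root alone does not force $\s c$. So it suffices to show that each formula imposed at level $k$ is forced at all nodes of level $k$ in all states.

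Consider first the formulas other than (A2), (A3), (B1), (B3) and (B4). Each is an implication whose antecedent is built from atoms by $\wedge$ and $\Diamond$. Its consequent is $\bot$, a disjunction of atoms, or a conjunction of atoms prefixed by boxes. The antecedent is evaluated classically and persists along $\preceq$, so it is enough to check these implications classically in each state.

Formulas (A1), (C1), (C4) and (D1) hold by definition, and (B2) follows from the definition and $(\dagger)$. For (C2), a true atom $\s d_a$ always gives the corresponding digit of the number of the parent. If the antecedent of (B5) holds, then $u_{2k+1}$ and $u_{2k}$ have a common parent $y$ with $i_k'\le\pi(y)\le i_k$, so $\s{suc}(i_k,i_k')$ is false. If $P_k(\s e_\xi,\s e_{\xi'})$ holds, then $\xi$ and $\xi'$ are the transitions at positions $i_k$ and $i_k'$ of the run on $i_{k+1}\otimes i_{k+1}'$, which gives (C3). Finally, (D2) holds because the reachable set contains $0$, is closed under edges and omits $\max N_m$.

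For the other five formulas, we assume that the consequent fails at a node and refute the antecedent there.

\emph{(A2).} We may assume that $\s s_{j+1}$ is true. As $\s s_j$ is false, the state is a test with $\sigma=j+1$. Lower $\sigma$ to $j$ and let $u_j$ be the given node. No atom is lost, $\mu_j\wedge\s s_j$ is now true at that node, and $\s s_{j-1}$ is false.

\emph{(A3) and (B4).} If $\s c$ or $\s g$ fails at a node, the state is a sketch. The test on this sketch with $\sigma=2m+2$ lies above it. There $\s t$ is true, $\s s_{2m+1}$ is false, and $\s h$ is true at every non-root node where $\s g$ was false.

\emph{(B1).} If $\s c$ fails at a node $u$ of level at least $1$, the state is a sketch and $\pi(u)=-1$. Add a new child of $u$ with number $0$ and pointer $-1$. The result is a sketch above the given one, and $\s c$ fails at the new child.

\emph{(B3).} Let $\s b$ and $\s t$ fail at a node $z$ of level at most $m-1$. The state is a sketch, and the parent $y$ of $z$ satisfies $\pi(y)<\nu(z)$. Thus $\pi(y)\ne\infty$, and by $(\dagger)$ the parent of $y$ has pointer $-1$. So $\s b,\s g,\s d_0,\s d_1$ are false at $y$, whatever the value of $\nu(y)$. Make three changes: set $\pi(y)$ to $\nu(z)$, set the digit of $\nu(y)$ at position $\nu(z)$ to $a$, and set the pointers of all proper descendants of $y$ to $\infty$. Condition $(\dagger)$ still holds. No atom is lost, because pointers only increase and the changed digit lies beyond the old pointer of $y$. In the new sketch $z$ forces $\s d_a$ but not $\s g$.
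\end{proof}

\begin{theorem}\label{thm:ik}
The decision problem of $\IK$ is \textsc{Tower}-complete. In particular, it is not elementary, and there is no elementary reduction from $\IK$ to $\FIK$.
\end{theorem}

\begin{proof}
By Propositions~\ref{prop:ik1} and~\ref{prop:ik2}, $A_{m,\mathcal B}\in\IK$ iff $\max N_m$ is reachable from $0$. Hardness follows from Lemma~\ref{lem:reach}, and membership is Proposition~\ref{prop:ikupper}. The last assertion follows because $\FIK$ is elementary by Theorem~\ref{thm:upper}.
\end{proof}

\section{Conclusion}

We have shown that $\FIK$ and $\LIK$ are \textsc{coNExptime}-complete and that $\IK$ is \textsc{Tower}-complete. The results locate two jumps in complexity above the constructive logics. Distribution of $\Diamond$ over disjunction already causes \textsc{coNExptime}-hardness, and forward confluence stays at that level. Adding backward confluence makes the problem non-elementary.

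Both lower bounds use $\Diamond$, so they do not determine the complexity of the $\Diamond$-free fragments of these logics. We also leave open whether the bound $2^{O(n\log n)}$ on countermodels for $\FIK$ can be lowered to $2^{O(n)}$.

\end{document}
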